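\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ao}{\mathbb{A}^{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\virt}{^{\mathrm{vir}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spec}{Spec}

\title[Wall crossing without a master space]
{The Kiem-Li wall crossing formula without a master space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Kiem-Li wall crossing formula for symmetric obstruction
theories from the commutativity of intersection with two divisors.
\end{abstract}

\maketitle

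\section{Introduction}

When a $\CC^*$-quotient crosses a wall, its intersection numbers change by a
residue along the fixed locus. For smooth spaces this goes back to Kalkman
\cite{Kal}, and Edidin-Graham \cite{EG} gave an algebraic proof. A version
for virtual cycles appears in \cite[Appendix A]{KL} and was extended in
\cite{CKL, AKLPR}. The algebraic proofs apply torus localization to an
auxiliary space, called a cut or a master space.

Donaldson-Thomas type invariants need more. A symmetric obstruction theory
descends to a theory of virtual dimension $-1$ on a $\CC^*$-quotient. The
invariant is obtained only after removing a trivial quotient from the
obstruction sheaf, and this cannot be done at fixed points. For sheaves on a
Calabi-Yau three-fold, Joyce-Song \cite{JS} found the wall crossing from
identities for Behrend functions; see also Bussi \cite{Bu} and Toda
\cite{To}. These arguments write the moduli space locally as a critical
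locus, which a symmetric obstruction theory does not always permit \cite{PT}.
The recent approach of Kuhn-Liu-Thimm \cite{KLT} to equivariant Calabi-Yau
categories uses master spaces with symmetrized obstruction theories.

Kiem-Li \cite[Theorem 1.1]{KL} proved a formula for arbitrary equivariant
symmetric obstruction theories. They construct an intrinsic blow-up, its
obstruction theory and a proper master space for it. They then combine
reduction by cosections \cite{KL2}, virtual localization \cite{GP} and
functoriality of virtual cycles \cite{KKP}. We know of no other proof in this
generality. The purpose of this paper is to give a short one that uses none
of these tools.

To state the formula, let $T=\CC^*$ act on a separated Deligne-Mumford (DM)
stack $X$ of finite type, with fixed locus $X^T$. Put
\[
\Sigma_\pm=\{x\in X\mid \lim_{z\to0}z^{\pm1}\cdot x\text{ exists in }X\},
\qquad X_\pm=X-\Sigma_\mp,\qquad M_\pm=[X_\pm/T].
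\]
For $p\in X^T$, let $n_j(p)$ be the multiplicity of the weight $j$ in the
Zariski tangent space $T_{X,p}$, and put
\[
n(p)=\sum_{j\ne0}n_j(p),\qquad
\lambda(p)=(-1)^{n(p)-1}\sum_{j\ne0}\frac{n_j(p)}{j}.
\]

\begin{theo}[Kiem-Li]\label{main}
Let $X$ have a $T$-equivariant symmetric obstruction theory and a
$T$-equivariant embedding into a smooth DM stack $Y$. Assume that
$\Sigma_\pm$ are closed and that $X^T$ and $M_\pm$ are proper. Write
$[X^T]\virt=\sum_k a_k[p_k]$, where $a_k\in\QQ$ and $[p_k]$ is the degree one
class of a point $p_k$. Then
\[
\deg[M_+]\virt-\deg[M_-]\virt=\sum_k a_k\,\lambda(p_k).
\]
In particular, if all $\lambda(p_k)$ equal $\lambda$, the difference is
$\lambda\cdot\deg[X^T]\virt$.
\end{theo}

In \cite{KL} the three virtual cycles are those of the induced symmetric
obstruction theories. We use them only through Behrend's formula
\eqref{vir}, which does not depend on the theory. A \emph{simple flip} in the
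sense of \cite{KL} satisfies our assumptions on $\Sigma_\pm$, $X^T$ and
$M_\pm$, and also a valuative ``Simpleness Condition'' that makes the master
space proper. We do not need that condition. We do need the embedding, so
\cite[Conjecture 1.2]{KL} is not addressed here.

Our argument takes place on the ordinary blow-up of $Y$ along its fixed
locus, with exceptional divisor $D$. There $[M_+]\virt$ and $[M_-]\virt$ are
restrictions of a single equivariant $1$-cycle class. The difference of their
degrees is a residue along $D$, as one checks on each orbit. To compute the
residue, we write $X$ locally as the zero scheme of a $1$-form $\omega$. We
then intersect the family of graphs of $\omega/s$ with the divisors $D$ and
$(s=0)$, in both orders.

Several ideas are borrowed. Section 2 recalls results of Behrend \cite{Beh}
and Behrend-Fantechi \cite{BF}. Blowing up to make the cosection surjective,
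and the order estimate behind Lemma \ref{cartan}, are due to Kiem-Li
\cite[\S3.3]{KL}; we reprove the estimate by Cartan's formula. Lemma
\ref{orbit} is a form of Kalkman's formula, and its proof by invariant cycles
is in the spirit of Brion \cite{Br}. Lemma \ref{dim} is standard in
microlocal geometry \cite[\S8.3]{KS}. Exchanging two divisors also underlies
the rational equivalence of Vistoli used in \cite{GP}.

In \S2, we express the virtual cycles by conormal varieties. In \S3, we
reduce the wall crossing to a cycle $\Lambda$ in the cotangent bundle of the
fixed locus. We compute $\Lambda$ in a local model in \S4 and deduce Theorem
\ref{main} in \S5.

\section{Virtual cycles and conormal varieties}

This section fixes the notation and collects the known facts that we use.

\subsection{Conventions}

Stacks are of finite type over $\CC$ with separated diagonal, and points are
$\CC$-points. Chow groups have rational coefficients, and
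$A^T_k(Z)=A_{k-1}([Z/T])$. By \cite[Theorem 2.1.12]{Kr}, they satisfy
excision and the vector and projective bundle formulas. They carry Chern
classes and Gysin maps, which commute with one another, with flat pull-back
and with projective push-forward. On a DM stack they are the usual groups of
cycles modulo rational equivalence. We identify a vector bundle $V$ with its
total space and write $0_V^!$ for the Gysin map of its zero section. A line
of weight $j$ has first Chern class $jt$.

Replacing $T$ by its $r$-fold cover multiplies the weights by $r$. It divides
both degrees on quotients and coefficients of $t^{-1}$ by $r$. So it does not
affect the identities to be proved. By \cite[\S4.1]{AHR}, after such a
replacement $Y$ has an equivariant \'etale cover by affine $T$-schemes.

Let $v$ be the vector field generating the action on $Y$. The fixed locus
$F=Y^T$ is the zero locus of $v$. It is smooth, and $X^T=X\cap F$. We have
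$T_Y|_F=T_F\oplus N$, where $N$ has nonzero weights; its rank $n$ is a
locally constant function on $F$. The torus acts trivially on an \'etale
groupoid presenting $F$, hence on $F$ and on $\Omega_F$.

We may assume that $X$ is closed in $Y$ and that $Y$ is connected, of
dimension $d$. We also assume $F\neq Y$, as otherwise both sides of the
formula are zero.

\subsection{Almost closed forms}

A symmetric obstruction theory is a perfect obstruction theory
$V^\bullet\to\mathbb L_X^{\ge-1}$ with an isomorphism
$(V^\bullet)^\vee[1]\to V^\bullet$ equal to its own transpose. Let $\omega$
be a $1$-form on a smooth scheme $U$, whose zero scheme $X$ has ideal $I$. It
is \emph{almost closed} if $d\omega\in I\cdot\Omega^2_U$. Equivalently, its
derivative $T_U|_X\to\Omega_U|_X$ is symmetric, and this complex is then a
symmetric obstruction theory. We recall the converse from \cite{BF}.

\begin{lemm}\label{chart}
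Let $Y$ be a smooth affine $T$-scheme, let $X\subset Y$ be an invariant
closed subscheme with an equivariant symmetric obstruction theory, and let
$p\in X^T$. After shrinking $Y$ equivariantly around $p$, there is a smooth
connected invariant closed subscheme $U\subset Y$ containing $X$, with
$T_{U,p}=T_{X,p}$, on which $X$ and its obstruction theory are defined by an
invariant almost closed $1$-form.
\end{lemm}

\begin{proof}
We shrink by inverting invariant functions that are nonzero at $p$. Cut out
$U$ by weight vectors in the ideal of $X$ whose differentials form a basis of
the annihilator of $T_{X,p}$. Let $I$ be the ideal of $X$ in $U$.

Equivariant vector bundles on $X$ are projective objects. Hence near $p$ we
can represent the obstruction theory by an equivariant chain map
\[
(\phi,\mathrm{id}):[V\xrightarrow{\ \delta\ }\Omega_U|_X]\longrightarrow
[I/I^2\xrightarrow{\ d\ }\Omega_U|_X],
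\]
with $V$ locally free, $\phi$ surjective and $\delta(p)=0$. Represent the
symmetry by an equivariant chain map and average it with its transpose. It
becomes $(a,a^\vee)$, with $a:T_U|_X\to V$ and
$\delta a=a^\vee\delta^\vee$. As $\delta(p)=0$, the map $a$ is invertible
near $p$. Lift $\phi a$ to an equivariant map $\omega:T_U\to I$. It is
surjective near $p$ by Nakayama's lemma, and its derivative is the symmetric
map $\delta a$.
\end{proof}

\subsection{Conormal cycles}

Let $Z$ be a closed substack of a smooth DM stack $S$. Write
$[C_{Z/S}]=\sum m_i[C_i]$ for the cycle of its normal cone. Let
$Z_i\subset Z$ be the image of $C_i$, and let $N^*_{Z_i}\subset\Omega_S$ be
the closure of the conormal bundle of the smooth locus of $Z_i$. Put
\[
L_{Z/S}=\sum m_i[N^*_{Z_i}].
\]
This is an effective cycle of dimension $\dim S$ whose support projects onto
$Z$. It has the following two properties.
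\begin{enumerate}
\item[(a)] If $h:S'\to S$ is smooth, then $L_{h^{-1}Z/S'}$ is the pull-back
of $L_{Z/S}$ to the subbundle $h^*\Omega_S\subset\Omega_{S'}$.
\item[(b)] If $Z\subset U\subset S$ with $U$ smooth and closed, then
$L_{Z/S}$ is the pull-back of $L_{Z/U}$ under $\Omega_S|_U\to\Omega_U$.
\end{enumerate}
Indeed, normal cones commute with smooth pull-back, and $C_{Z/S}$ is locally
the product of $C_{Z/U}$ with an affine space.

\begin{prop}[Behrend]\label{behrend}
{\rm(1)} If $Z$ is the zero scheme of an almost closed $1$-form $\omega$ on a
smooth scheme $S$, then $L_{Z/S}$ is the cycle of the fiber at $s=0$ of the
closure of
\[
\{(\omega(y)/s,\,s)\mid y\in S,\ s\ne0\}\subset\Omega_S\times\Ao.
\]
{\rm(2)} If $Z$ is proper, the virtual cycle of any symmetric obstruction
theory on $Z$ is
\begin{equation}\label{vir}
[Z]\virt=0^!_{\Omega_S}L_{Z/S}\in A_0(Z).
\end{equation}
\end{prop}

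\begin{proof}
The fiber in (1) is $C_{Z/S}$, embedded by $\omega$
\cite[Remark 5.1.1]{Ful}. It is conic Lagrangian by \cite[Theorem 4.9]{Beh},
so each $C_i$ equals $N^*_{Z_i}$.

In (2) the obstruction sheaf is $\Omega_Z$, and the surjection
$\Omega_S|_Z\to\Omega_Z$ determines an obstruction cone in $\Omega_S|_Z$
\cite[Proposition 2.2]{Beh}. Its cycle is $L_{Z/S}$, by (1), (b) and Lemma
\ref{chart} for the trivial action. Its Gysin image is the virtual cycle
\cite[Proposition 2.6]{Beh}. This last result is stated for quasi-projective
$Z$, in order to have enough vector bundles. For proper $Z$ its proof applies
to each component of the cone, after pull-back to a projective variety that
is generically finite over the support of that component; see
\cite[\S3]{CL}.
\end{proof}

\section{The blow-up along the fixed locus}

In this section, we write the wall crossing as a residue. Let
$\pi:\bar Y\to Y$ be the blow-up along $F$, and let $\bar X=\pi^{-1}(X)$.
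Denote by $q:D=\PP N\to F$ the exceptional divisor, and put
$\xi=c_1(\cO(D))$. All Chern classes are equivariant.

\subsection{A residue formula}

Let $B\to F$ be a DM stack with trivial action, so that
$A_*^T(B)=A_*(B)[t]$, and let $D_B=D\times_FB$. With $Q=q^*N/\cO(D)|_D$ we
have
\begin{equation}\label{euler}
\xi\cdot c_{n-1}(Q)=q^*c_n(N).
\end{equation}
Since $c_n(N)$ is a nonzero multiple of $t^n$ plus a nilpotent term, $\xi$
acts invertibly on $A_*^T(D_B)[t^{-1}]$. We define
\[
\Res:A^T_k(D_B)\longrightarrow A_k(B),\qquad
\Res\alpha=\text{the coefficient of $t^{-1}$ in }q_*(\xi^{-1}\alpha).
\]
This map commutes with flat pull-backs and Gysin maps in $B$. Because
$q_*\alpha$ is a polynomial in $t$,
\begin{equation}\label{kill}
\Res(\xi\,\alpha)=0\qquad\text{for all }\alpha\in A^T_*(D_B).
\end{equation}

A class $\gamma\in A_1^T(\bar X)$ restricts to classes
$\gamma_\pm\in A_1^T(X_\pm)=A_0(M_\pm)$. As $D\cap\bar X=D_{X^T}$, it also
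gives a class $\Res(D\cdot\gamma)\in A_0(X^T)$.

\begin{lemm}\label{orbit}
For every $\gamma\in A_1^T(\bar X)$, we have
$\deg\gamma_+-\deg\gamma_-=\deg\Res(D\cdot\gamma)$.
\end{lemm}

\begin{proof}
If $\gamma$ comes from a class $\alpha$ on $D\cap\bar X$, then
$\gamma_\pm=0$ and $D\cdot\gamma=\xi\alpha$, so both sides vanish. By
excision, the quotient of $A_1^T(\bar X)$ by these classes is $A_0$ of the DM
stack $[(X-X^T)/T]$, which is spanned by points. Thus it suffices to treat,
for each $x\in X-X^T$, one class extending the orbit of $x$.

After passing to a finite cover of $T$, the orbit map $z\mapsto z\cdot x$
extends to a finite equivariant morphism $f:P\to\bar X$. Here
$T\subset P\subset\PP^1$, with $0\in P$ exactly when $x\in\Sigma_+$, and
$\infty\in P$ exactly when $x\in\Sigma_-$. Take $\gamma=f_*[P]$. Let $e_\pm$
be $1$ if $x\in\Sigma_\pm$ and $0$ otherwise. Then $\deg\gamma_\pm=1-e_\mp$,
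so the left side is $e_+-e_-$.

Suppose $0\in P$, and let $m>0$ be the multiplicity of $f^*D$ at $0$. The
fiber of $f^*\cO(D)$ at $0$ is $T_{P,0}^{\otimes m}$, of weight $m$. So $0$
contributes $m/(mt)=1/t$ to the degree of $q_*(\xi^{-1}D\cdot\gamma)$. In the
same way $\infty$ contributes $-1/t$ when it lies in $P$. The right side is
therefore $e_+-e_-$ as well.
\end{proof}

\subsection{The residue cycle--global theory}

Near $F$ we can choose \'etale coordinates in which
$v=\sum_{i=1}^nw_ix_i\,\partial/\partial x_i$, where the $w_i\ne0$ are the
weights of $N$. Dividing $\pi^*v$ by the equation of $D$ thus gives a nowhere
vanishing map
\[
\bar v:\cO(D)\longrightarrow\pi^*T_Y,
\]
which takes values in $q^*N$ along $D$. Let $K\subset\pi^*\Omega_Y$ be its
annihilator, a subbundle of rank $d-1$. On $D$ we have
\begin{equation}\label{split}
K|_D=q^*\Omega_F\oplus H,\qquad
0\longrightarrow H\longrightarrow q^*N^\vee\longrightarrow\cO(-D)|_D
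\longrightarrow0.
\end{equation}

Let $L=L_{X/Y}$. The quotient $W=[(Y-F)/T]$ is a smooth DM stack, and
$K|_{Y-F}$ is the pull-back of $\Omega_W$. By (a), the cycle $L|_{Y-F}$ lies
in $K$ and is the pull-back of $L_{M/W}$, where $M=[(X-X^T)/T]$. Let $\bar L$
be the closure of $L|_{Y-F}$ in $K$. Since $M_\pm$ are open in $M$, formula
\eqref{vir} shows that
\begin{equation}\label{gamma}
\gamma=0_K^!\bar L\in A_1^T(\bar X)\qquad\text{satisfies}\qquad
\gamma_\pm=[M_\pm]\virt.
\end{equation}

The forms of Lemma \ref{chart} exist only locally, while an identity in
$A_0(X^T)$ cannot be checked locally. For this reason we lift
$\Res(D\cdot\gamma)$ to an actual cycle in $\Omega_F$. From now on, let
$B\subset\Omega_F|_{X^T}$ be the closure of the image of
$|L|\cap\Omega_Y|_F$ under the projection $\Omega_Y|_F\to\Omega_F$.

\begin{lemm}\label{dim}
Over each component of $F$, we have $\dim B\le\dim F=d-n$.
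\end{lemm}

\begin{proof}
We work in an \'etale chart. The canonical $1$-form of $\Omega_Y$ vanishes on
conormal bundles, and hence on a resolution of singularities of $|L|$. Every
subvariety of $|L|$ is dominated by a subvariety of the resolution, so by
generic smoothness the form vanishes generically on it. On $\Omega_Y|_F$ this
form is the pull-back of the canonical $1$-form of $\Omega_F$. The latter
therefore vanishes generically on each component of $B$, and $B$ is
isotropic.
\end{proof}

By \eqref{split}, the part of $|\bar L|$ over $D$ lies in $H_B=H\times_FB$,
which is a vector bundle of rank $n-1$ on $D_B$. So we may regard
$D\cdot\bar L$ as an element of $A^T_{d-1}(H_B)$.

\begin{defi}
The \emph{residue cycle} of $X\subset Y$ is
\[
\Lambda=\Res\,0_H^!(D\cdot\bar L)\in A_{d-n}(B).
\]
\end{defi}

By Lemma \ref{dim}, there are no rational equivalences in this dimension.
Thus $\Lambda$ is a well-defined cycle in $\Omega_F$. Its construction
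commutes with equivariant \'etale base change on $Y$, so it can be computed
in charts.

\begin{prop}\label{global}
We have $\deg[M_+]\virt-\deg[M_-]\virt=\deg0^!_{\Omega_F}\Lambda$.
\end{prop}

\begin{proof}
Apply Lemma \ref{orbit} to the class \eqref{gamma}. By \eqref{split},
$D\cdot\gamma=0^!_{\Omega_F}0^!_H(D\cdot\bar L)$, and $0^!_{\Omega_F}$
commutes with $\Res$.
\end{proof}

\section{The residue cycle--local theory}\label{sec-local}

We compute $\Lambda$ in the following situation.

\medskip\noindent
{\bf The local model}: {\sl $Y$ is a smooth connected affine $T$-scheme with
$F\ne Y$, and $X$ is the zero scheme of an invariant almost closed $1$-form
$\omega$ on $Y$.}
\medskip

Let $I$ be the ideal of $X$. Let $\Gamma\subset\pi^*\Omega_Y\times\Ao$ be the
closure of
\[
\{(y,\eta,s)\mid y\in\bar Y,\ s\ne0,\ \eta=\omega(\pi(y))/s\}.
\]
It is a variety of dimension $d+1$, and it is invariant when $T$ acts
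trivially on $s$. Let $\Gamma_0$ be its fiber at $s=0$. By Proposition
\ref{behrend}(1), the image of $\Gamma_0$ in $\Omega_Y$ lies in $|L|$, and
\begin{equation}\label{fiber}
[\Gamma_0]=\bar L+R
\end{equation}
for an invariant cycle $R$ lying over $D$.

\begin{lemm}\label{cartan}
The support of $\Gamma_0$ is contained in $K$.
\end{lemm}

\begin{proof}
Let $\epsilon$ be a local equation of $D$. Then $K$ is defined by the
function $\mu=\langle\eta,v/\epsilon\rangle$, and on $\Gamma$ the function
$g=\omega(v)$ equals $s\epsilon\mu$. Since $\omega$ is invariant, Cartan's
formula gives
\[
dg=-\iota_v\,d\omega.
\]
Every point of $\Gamma_0$ is the center of an arc
$\spec\CC[\![\tau]\!]\to\Gamma$ on which $s\epsilon$ is not identically zero.
Along the arc, the coefficients of $v$ are divisible by $\epsilon$. Those of
$d\omega$ lie in $I$, and are divisible by $s$ because $\omega=s\eta$. Hence
$s\epsilon$ divides $dg/d\tau$. As $g(0)=0$, it follows that
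$\tau s\epsilon$ divides $g=s\epsilon\mu$. So $\mu(0)=0$.
\end{proof}

\begin{prop}\label{local}
In the local model, over a component of $F$ on which $N$ has weights
$w_1,\dots,w_n$, we have
\[
\Lambda=(-1)^{n-1}\Bigl(\sum_{i=1}^n\frac1{w_i}\Bigr)L_{X^T/F}.
\]
\end{prop}

\begin{proof}
Write $L_0=L_{X^T/F}$. By Lemma \ref{cartan}, the part of $|\Gamma_0|$ over
$D$ lies in $H_B$. Intersecting $[\Gamma]$ with the two divisors $(s=0)$ and
$D$ therefore gives a class in $A^T_{d-1}(H_B)$. This class does not depend
on the order of the intersections (\cite[Theorem 2.4]{Ful},
\cite[Theorem 2.1.12]{Kr}). Taking $(s=0)$ first and using \eqref{fiber}, we
find $D\cdot\bar L+\xi R$.

Now take $D$ first. By invariance, $\omega|_F$ is a section $\omega_0$ of the
summand $\Omega_F$ of $\Omega_Y|_F$. It is almost closed, with zero scheme
$X^T$. Over $s\ne0$, the variety $\Gamma$ is isomorphic to
$\bar Y\times(\Ao-0)$. Hence
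\[
D\cdot[\Gamma]=[\Delta]+R',
\]
where $\Delta$ is the closure of the family of graphs of $q^*\omega_0/s$, and
$R'$ is supported in $(s=0)$. The divisor $(s=0)$ has an invariant global
equation, so its intersection with $R'$ is zero. By Proposition
\ref{behrend}(1) for $\omega_0$ and the smoothness of $q$, its intersection
with $[\Delta]$ is $i_*q^*L_0$, where $i:D_B\to H_B$ is the zero section. We
conclude that
\[
D\cdot\bar L+\xi R=i_*q^*L_0\qquad\text{in }A^T_{d-1}(H_B).
\]

Apply $\Res\,0^!_H$. By \eqref{kill} the term $\xi R$ disappears, leaving
$\Lambda=\Res(c_{n-1}(H)\cap q^*L_0)$. The exact sequence in \eqref{split}
gives
\[
c_{n-1}(H)=q^*c_{n-1}(N^\vee)+\xi\,c_{n-2}(H),
\]
and the last term disappears for the same reason. Finally, $c_{n-1}(Q)$ has
degree one on the fibers of $q$, so \eqref{euler} gives
$q_*(\xi^{-1}q^*L_0)=c_n(N)^{-1}\cap L_0$. Thus $\Lambda$ is the coefficient
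of $t^{-1}$ in
\[
\frac{c_{n-1}(N^\vee)}{c_n(N)}\cap L_0
=(-1)^{n-1}\sum_{i=1}^n\frac1{w_it}\,L_0+O(t^{-2}).\qedhere
\]
\end{proof}

\section{The wall crossing formula}

We return to a general $X\subset Y$ and combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{main}]
We claim that for each $p\in X^T$,
\begin{equation}\label{claim}
\Lambda=\lambda(p)\,L_{X^T/F}\qquad\text{over a neighborhood of }p.
\end{equation}
This is an identity of cycles, so we may pass to an equivariant affine
\'etale chart and choose $X\subset U\subset Y$ as in Lemma \ref{chart}. If
$T$ acts trivially on $U$, then $\bar L=0$ and $\lambda(p)=0$, and the claim
holds.

Otherwise, mark the objects attached to $X\subset U$ with a subscript $U$.
The blow-up $\bar U$ is closed in $\bar Y$, and $D$ restricts to its
exceptional divisor $\PP N_U$. Restriction of covectors is a surjection
$K|_{\bar U}\to K_U$, and by (b) the cycle $\bar L$ is the pull-back of
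$\bar L_U$. Over $\PP N_U$, this surjection is the direct sum of $H\to H_U$
and the pull-back of $\rho:\Omega_F|_{U^T}\to\Omega_{U^T}$. It follows that
$\Lambda=\rho^*\Lambda_U$. Also $L_{X^T/F}=\rho^*L_{X^T/U^T}$ by (b). Since
$T_{U,p}=T_{X,p}$, Proposition \ref{local} for $X\subset U$ proves
\eqref{claim}.

The support of $L_{X^T/F}$ projects onto $X^T$, so \eqref{claim} shows that
the function $\lambda$ is locally constant and that
$\Lambda=\lambda\cdot L_{X^T/F}$. By \eqref{vir},
\[
0^!_{\Omega_F}\Lambda=\lambda\cdot[X^T]\virt=\sum_ka_k\,\lambda(p_k)[p_k].
\]
The theorem now follows from Proposition \ref{global}.
\end{proof}

\begin{exam}
Let $T$ act on $\mathbb A^2$ with weights $1$ and $-m$, where $m\ge2$, and
let $X$ be the critical scheme of $x^my$. Then $X^T$ is a reduced point, at
which $\lambda=-(1-1/m)$. On the other side, $M_+$ is empty, and $M_-$ is the
quotient stack of $\spec\CC[x]/(x^{m-1})$ by the $m$-th roots of unity. Its
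virtual degree is $(m-1)/m$, as the formula requires.
\end{exam}

\end{document}
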